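\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Singular integral operators with shifts]
{A Short Proof of the Necessary Conditions for Fredholmness
of Singular Integral Operators with Shifts and Slowly Oscillating Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 45E05; Secondary 47A53, 47G10}

\begin{abstract}
Let $W_\alpha f=f\circ\alpha$, where $\alpha$ is an increasing
diffeomorphism of $\mR_+=(0,\infty)$ without fixed points, and let
$P_\pm=(I\pm S)/2$, where $S$ is the Cauchy singular integral operator.
For slowly oscillating $a,b,c,d,\alpha'$, A.~Karlovich, Yu.~Karlovich,
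and Lebre proved that if
\[
(aI-bW_\alpha)P_++(cI-dW_\alpha)P_-
\]
is Fredholm on $L^p(\mR_+)$, $1<p<\infty$, then $aI-bW_\alpha$ and
$cI-dW_\alpha$ are invertible and the symbols attached to $0$ and $\infty$
do not vanish. We give a short elementary proof. The main point is that
$aI-bW_\alpha$ and $cI-dW_\alpha$ are themselves limit operators of the
given operator, with respect to modulations whose phase solves the Abel
equation for $\alpha$. Neither localization nor an invertibility criterion
for functional operators is needed.
\end{abstract}

\maketitle

\section{Introduction}
Fix $p\in(1,\infty)$, and put $q:=p/(p-1)$ and $\mR_+:=(0,\infty)$.
Let $SO(\mR_+)$ be the $C^*$-algebra of slowly oscillating functions, that
is, of bounded continuous functions on $\mR_+$ whose oscillation on
$[r,2r]$ tends to zero as $r\to0$ and as $r\to\infty$. By a shift we mean
an increasing $C^1$-diffeomorphism $\alpha$ of $\mR_+$ onto itself with no
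fixed points in $\mR_+$. The class $SOS(\mR_+)$ consists of the shifts with
$\log\alpha'\in L^\infty(\mR_+)$ and $\alpha'\in SO(\mR_+)$. For
$\alpha\in SOS(\mR_+)$, the formulas
\[
W_\alpha f:=f\circ\alpha,\qquad
(Sf)(t):=\frac1{\pi i}\,\mathrm{p.v.}\!\int_0^\infty
\frac{f(\tau)}{\tau-t}\,d\tau,\qquad
P_\pm:=\frac{I\pm S}{2}
\]
define bounded operators on $L^p(\mR_+)$.

For $s\in\{0,\infty\}$, the fiber $M_s(SO(\mR_+))$ is the set of characters
$\xi$ of $SO(\mR_+)$ such that $\xi(g)=g(s)$ whenever $g$ is continuous on
$[0,\infty]$. Let $\Delta$ be the union of the two fibers, and write
$g(\xi)$ for $\xi(g)$. A.~Karlovich, Yu.~Karlovich, and Lebre obtained a
Fredholm criterion whose first half reads as follows.

\begin{theorem}[{\cite[Theorem~1.2]{KKLsuf}}]\label{th:suf}
Given $a,b,c,d\in SO(\mR_+)$ and $\alpha\in SOS(\mR_+)$, put
$\omega(t):=\log[\alpha(t)/t]$ and
\begin{equation}\label{eq:N}
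A_+:=aI-bW_\alpha,\qquad A_-:=cI-dW_\alpha,\qquad N:=A_+P_++A_-P_-.
\end{equation}
Then $N$ is Fredholm on $L^p(\mR_+)$ provided that
\begin{enumerate}
\item[(i)] both $A_+$ and $A_-$ are invertible on $L^p(\mR_+)$;
\item[(ii)] $n_\xi(x)\ne0$ for all $\xi\in\Delta$ and $x\in\mR$, where
\begin{align*}
n_\xi(x):={}&\big[a(\xi)-b(\xi)e^{i\omega(\xi)(x+i/p)}\big]
\frac{1+\coth[\pi(x+i/p)]}{2}\\
&+\big[c(\xi)-d(\xi)e^{i\omega(\xi)(x+i/p)}\big]
\frac{1-\coth[\pi(x+i/p)]}{2}.
\end{align*}
\end{enumerate}
\end{theorem}

We shall not use this theorem. Our aim is a new proof of its converse, which
is due to the same authors.

\begin{theorem}[{Main result; \cite[Theorem~1.2]{KKLnec}}]\label{th:main}
For all $a,b,c,d\in SO(\mR_+)$ and $\alpha\in SOS(\mR_+)$, the Fredholmness
of $N$ on $L^p(\mR_+)$ implies conditions {\rm(i)} and {\rm(ii)}.
\end{theorem}

Most of the work in \cite{KKLnec} goes into condition (i). There the
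invertibility of $A_\pm$ is obtained by checking, one after another, the
conditions of an invertibility criterion for binomial functional operators.
This involves the Allan--Douglas local principle, the compactness of
commutators of $S$ with functional operators, the connectedness of the
fibers, explicit kernels and cokernels of functional operators, and two
perturbation arguments. Later papers treat two shifts and a weighted Cauchy
operator \cite{KKL17}, as well as series in powers of the shifts and
semi-Fredholmness \cite{KKLsemi,KKL18}. Our comparison of methods is with
\cite{KKLnec}; the full texts of \cite{KKL17,KKL18} were not available to us.

None of the tools just listed is used below. We choose an increasing
function $\varphi$ such that $e^{i\varphi}$ is invariant under $\alpha$.
Multiplication by $e^{in\varphi}$, $n\in\mZ$, then commutes with $A_\pm$,
and it moves any fixed function to high frequencies of the sign of $n$.
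Hence
\[
e^{-in\varphi}Ne^{in\varphi}I\to A_\pm\qquad(n\to\pm\infty)
\]
strongly, together with the adjoints, and (i) follows at once. For (ii) we
freeze the data by dilations, as in \cite[Sections~4.3 and~7.2]{KKLnec}, and
test the resulting operator on truncated powers of $t$. This replaces the
theory of semi-almost periodic Mellin multipliers.

The closest precedent known to us is \cite[Section~6.3]{KKLnec}, where the
modulations $t^{i\nu}$ with $\kappa^{i\nu}=1$ are used because they commute
with the multiplicative shift $t\mapsto\kappa t$. What we add is that a
suitable phase makes this device work for $\alpha$ itself. The other
ingredients are classical: limit operators \cite{RRS04}, the Abel equation
\cite{Ku68}, and the recovery of a symbol by conjugation with
$e^{in\varphi}$, familiar for smooth phases from \cite{H65}. All lemmas are
proved in full. Beyond basic analysis, we rely only on the two textbook
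facts stated in Section~\ref{sec:facts}.

Section~\ref{sec:SO} provides the dilation parameters and the phase
$\varphi$. Section~\ref{sec:S} describes the action of $S$ on two families
of test functions. The limit operators of $N$ are computed in
Section~\ref{sec:LO}, and Theorem~\ref{th:main} is deduced in
Section~\ref{sec:nec}. We write $\|\cdot\|_p$ for the norm of $L^p(\mR_+)$
and $C_c(\mR_+)$ for the set of continuous functions with compact support in
$\mR_+$. A segment is a compact interval. Adjoints refer to the pairing
$\int f\overline g\,dt$ of $L^p$ and $L^q$.

\section{Slowly oscillating functions and shifts}\label{sec:SO}
\subsection{Partial limits of slowly oscillating functions}
If $\alpha\in SOS(\mR_+)$, then the function
$e^{\omega(t)}=\int_0^1\alpha'(yt)\,dy$ is bounded and bounded away from
zero, and it oscillates slowly by dominated convergence. Thus
$\omega\in SO(\mR_+)$, and $\omega(\xi)$ makes sense. The next lemma is a
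form of \cite[Proposition~2.2]{K08}.

\begin{lemma}\label{le:sequence}
Let $G\subset SO(\mR_+)$ be finite, $s\in\{0,\infty\}$, and
$\xi\in M_s(SO(\mR_+))$. There are $h_n\in\mR_+$ such that $h_n\to s$ and
$g(h_nt)\to g(\xi)$ for all $g\in G$ and $t\in\mR_+$.
\end{lemma}
\begin{proof}
Put $v(t):=t/(1+t)$ if $s=0$, and $v(t):=1/(1+t)$ if $s=\infty$. The
character $\xi$ annihilates the positive function
\[
F:=v+\sum_{g\in G}|g-g(\xi)|^2\in SO(\mR_+).
\]
Hence $\inf F=0$, for otherwise $1/F$ would belong to $SO(\mR_+)$. Choose
$h_n$ with $F(h_n)\to0$. Then $h_n\to s$ and $g(h_n)\to g(\xi)$, while
$g(h_nt)-g(h_n)\to0$ by slow oscillation.
\end{proof}

\subsection{The Abel equation}
\begin{lemma}\label{le:Abel}
For every shift $\alpha$ there is a real-valued $\varphi\in C^1(\mR_+)$
such that $\varphi'>0$ and $e^{i\varphi\circ\alpha}=e^{i\varphi}$.
\end{lemma}
\begin{proof}
The assertion is the same for $\alpha$ and for its inverse, so we may assume
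that $\alpha(t)>t$ for all $t$. The iterates $\alpha_k(t)$, $k\in\mZ$,
increase with $k$. They tend to $0$ as $k\to-\infty$ and to $\infty$ as
$k\to+\infty$, since a limit in $\mR_+$ would be a fixed point. Take a
nonnegative $\rho\in C_c(\mR_+)$ that is positive on $[1,\alpha(1)]$ and has
integral $2\pi$, and put
\[
\varphi(t):=\sum_{k\in\mZ}\int_{\alpha_k(1)}^{\alpha_k(t)}\rho(\tau)\,d\tau.
\]
As each $\alpha_k$ is increasing, only finitely many terms are nonzero on a
given segment of $\mR_+$. So $\varphi\in C^1(\mR_+)$, and
$\varphi'=\sum_k(\rho\circ\alpha_k)\alpha_k'>0$ because every orbit meets
$[1,\alpha(1)]$. Finally,
\[
\varphi(\alpha(t))-\varphi(t)
=\sum_{k\in\mZ}\int_{\alpha_k(t)}^{\alpha_{k+1}(t)}\rho(\tau)\,d\tau=2\pi.
\qedhere
\]
\end{proof}

\section{The Cauchy singular integral operator}\label{sec:S}
\subsection{Two classical facts}\label{sec:facts}
Let $\widehat f(x):=\int_\mR f(y)e^{-ixy}dy$. The Cauchy singular integral
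operator $S_\mR$ over the whole line is bounded on $L^p(\mR)$ by M.~Riesz's
theorem, and
\begin{equation}\label{eq:sign}
\widehat{S_\mR f}(x)=(\sgn x)\widehat f(x)\qquad(f\in L^2(\mR))
\end{equation}
(see \cite[Chaps.~II--III]{S70}). The operator $S$ is the compression of
$S_\mR$ to $\mR_+$. In particular, its adjoint is $S$ acting on
$L^q(\mR_+)$. We also need Euler's integral \cite[formula 3.222.2]{GR}:
\begin{equation}\label{eq:Euler}
\mathrm{p.v.}\!\int_0^\infty\frac{\tau^{z}}{\tau-t}\,d\tau
=-\pi\cot(\pi z)\,t^z\qquad(-1<\operatorname{Re}z<0,\ t\in\mR_+).
\end{equation}

\subsection{Action on rapidly oscillating functions}
\begin{lemma}\label{le:oscillating}
Let $\varphi\in C^1(\mR_+)$ be real-valued with $\varphi'>0$. For every
$p\in(1,\infty)$ and $f\in L^p(\mR_+)$,
\[
\|P_\mp(e^{in\varphi}f)\|_p\to0\qquad(n\to\pm\infty).
\]
\end{lemma}
\begin{proof}
By density we may assume that $f\in C_c(\mR_+)$. Extend
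$f_n:=e^{in\varphi}f$ by zero to $\mR$. Since $\varphi'(\supp f)$ is a
compact subset of $\mR_+$, there is a Schwartz function $\psi$ with
$\widehat\psi=1$ on this set and $\widehat\psi=0$ on $(-\infty,0]$. For
$n\ne0$, define $g_n\in L^2(\mR)\cap L^p(\mR)$ by
\[
g_n(t):=\int_\mR\psi(y)f_n(t-y/n)\,dy.
\]
Then $\widehat{g_n}(x)=\widehat\psi(x/n)\widehat{f_n}(x)$, so
$S_\mR g_n=(\sgn n)g_n$ by \eqref{eq:sign}. Consequently,
\[
\|Sf_n-(\sgn n)f_n\|_p\le(\|S_\mR\|+1)\|g_n-f_n\|_{L^p(\mR)},
\]
and it suffices to show that the last norm tends to zero as $|n|\to\infty$.

On $\supp f$ we have
$\int_\mR\psi(y)e^{-iy\varphi'(t)}dy=\widehat\psi(\varphi'(t))=1$. Hence
Minkowski's inequality gives
\begin{equation}\label{eq:Minkowski}
\|g_n-f_n\|_{L^p(\mR)}\le\int_\mR|\psi(y)|\,\|D_{n,y}\|_{L^p(\mR)}\,dy,
\end{equation}
where $D_{n,y}(t):=f_n(t-y/n)-e^{-iy\varphi'(t)}f_n(t)$, the last term being
read as zero for $t\le0$. Fix $y$. For large $|n|$, the functions $D_{n,y}$
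are bounded by $2\max|f|$ and vanish outside one segment of $\mR_+$. At each
point of that segment,
\[
|D_{n,y}(t)|=\big|e^{in[\varphi(t-y/n)-\varphi(t)]}f(t-y/n)
-e^{-iy\varphi'(t)}f(t)\big|\to0
\]
by the definition of $\varphi'(t)$. Thus $\|D_{n,y}\|_{L^p(\mR)}\to0$. Since
$\|D_{n,y}\|_{L^p(\mR)}\le2\|f\|_p$ for all $n$ and $y$, the integral in
\eqref{eq:Minkowski} tends to zero by dominated convergence.
\end{proof}

\subsection{Action on truncated powers}
For $\kappa\in\mR_+$, let $(T_\kappa f)(t):=f(\kappa t)$.

\begin{lemma}\label{le:powers}
Fix $x\in\mR$ and $\kappa\in\mR_+$, and put $z:=i(x+i/p)$ and
$\sigma:=\coth[\pi(x+i/p)]$. For $L>1$, let $\chi_L$ be the characteristic
function of $(1,L]$ and $u_L(t):=t^z\chi_L(t)$. Then $\|u_L\|_p^p=\log L$,
whereas
\[
\|T_\kappa u_L-\kappa^zu_L\|_p=O(1),\qquad
\|Su_L-\sigma u_L\|_p=O(1)\qquad(L\to\infty).
\]
\end{lemma}
\begin{proof}
Since $|t^z|^p=1/t$, we have $\|u_L\|_p^p=\log L$ and
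\[
\|T_\kappa u_L-\kappa^zu_L\|_p^p
=\frac1\kappa\int_0^\infty|\chi_L(\kappa t)-\chi_L(t)|\,\frac{dt}t
\le\frac{2|\log\kappa|}{\kappa}.
\]
Next, $i\cot(\pi z)=\sigma$, so \eqref{eq:Euler} yields, for $t\ne1,L$,
\[
(Su_L-\sigma u_L)(t)=\frac1{\pi i}\int_0^\infty
\frac{\chi_L(\tau)-\chi_L(t)}{\tau-t}\,\tau^z\,d\tau.
\]
Write $\chi_L(t)=\theta(t)-\theta(t/L)$, where $\theta$ is the
characteristic function of $(1,\infty)$. The modulus of the last integral is
then at most $w(t)+L^{-1/p}w(t/L)$, where
\[
w(t):=\int_1^\infty\frac{\tau^{-1/p}}{\tau-t}\,d\tau\quad(t<1),\qquad
w(t):=\int_0^1\frac{\tau^{-1/p}}{t-\tau}\,d\tau\quad(t>1).
\]
The function $w$ is continuous for $t\ne1$, is bounded near $0$, has a
logarithmic singularity at $1$, and is $O(1/t)$ at infinity. Therefore
$w\in L^p(\mR_+)$, and $\|Su_L-\sigma u_L\|_p\le2\|w\|_p/\pi$.
\end{proof}

\section{Limit operators}\label{sec:LO}
\subsection{An abstract lemma}
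An operator $A$ on a Banach space $X$ is bounded below if
$\|Af\|\ge\delta\|f\|$ for some $\delta>0$ and all $f\in X$. We call a
sequence of invertible isometries $U_n$ of $X$ \emph{admissible} if
$U_nf\to0$ weakly for every $f\in X$. The following is the standard first
step of the method of limit operators (cf.\ \cite[Section~1.2]{RRS04}).

\begin{lemma}\label{le:abstract}
If $A$ is Fredholm on $X$, $\{U_n\}$ is admissible, and
$U_n^{-1}AU_n\to A_0$ strongly, then $A_0$ is bounded below.
\end{lemma}
\begin{proof}
Write $I=BA+K$ with $B$ bounded and $K$ compact. For $f\in X$,
\[
\|f\|=\|U_nf\|\le\|B\|\,\|U_n^{-1}AU_nf\|+\|KU_nf\|.
\]
The last term tends to zero because $U_nf\to0$ weakly. Hence
$\|f\|\le\|B\|\,\|A_0f\|$.
\end{proof}

From now on, $a,b,c,d\in SO(\mR_+)$, $\alpha\in SOS(\mR_+)$, and $A_\pm$ and
$N$ are the operators \eqref{eq:N}.

\subsection{Dilations}
\begin{lemma}\label{le:dilations}
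Let $\xi\in\Delta$ and $\kappa:=e^{\omega(\xi)}$. There is an admissible
sequence $\{V_n\}$ on $L^p(\mR_+)$ such that $V_n^{-1}NV_n$ converges
strongly to
\[
N_\xi:=\big(a(\xi)I-b(\xi)T_\kappa\big)P_+
+\big(c(\xi)I-d(\xi)T_\kappa\big)P_-.
\]
\end{lemma}
\begin{proof}
Take $h_n$ from Lemma~\ref{le:sequence} with $G=\{a,b,c,d,\omega\}$, and put
$(V_nf)(t):=h_n^{-1/p}f(t/h_n)$. These are invertible isometries. If
$f,g\in C_c(\mR_+)$, then $V_nf$ and $g$ have disjoint supports for large
$n$. By density, $\{V_n\}$ is admissible.

A change of variable gives $V_n^{-1}P_\pm V_n=P_\pm$. Moreover, for
$g\in\{a,b,c,d\}$,
\[
(V_n^{-1}gV_nf)(t)=g(h_nt)f(t),\qquad
(V_n^{-1}W_\alpha V_nf)(t)=f\big(te^{\omega(h_nt)}\big).
\]
Let $f\in C_c(\mR_+)$. The right-hand sides are uniformly bounded and, as
$\omega$ is bounded, supported in one segment. They converge pointwise, and
hence in $L^p(\mR_+)$, to $g(\xi)f$ and $T_\kappa f$, respectively. The
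norms of the operators on the left do not depend on $n$, so
$V_n^{-1}gV_n\to g(\xi)I$ and $V_n^{-1}W_\alpha V_n\to T_\kappa$ strongly.
It remains to form sums and products.
\end{proof}

\subsection{Shift-invariant modulations}
Take $\varphi$ from Lemma~\ref{le:Abel} and put $E_nf:=e^{in\varphi}f$ for
$n\in\mZ$.

\begin{lemma}\label{le:modulations}
The sequences $\{E_n\}_{n\ge1}$ and $\{E_{-n}\}_{n\ge1}$ are admissible on
$L^p(\mR_+)$ and on $L^q(\mR_+)$. As $n\to\pm\infty$,
\begin{equation}\label{eq:limits}
E_n^{-1}NE_n\to A_\pm,\qquad E_n^{-1}N^*E_n\to A_\pm^*
\end{equation}
strongly on $L^p(\mR_+)$ and on $L^q(\mR_+)$, respectively.
\end{lemma}
\begin{proof}
Each $E_n$ is an invertible isometry of both spaces. For $f\in L^p(\mR_+)$
and $g\in L^q(\mR_+)$, the substitution $y=\varphi(t)$ and the
Riemann--Lebesgue lemma show that
$\int_0^\infty e^{in\varphi}f\overline g\,dt\to0$ as $|n|\to\infty$. This
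proves admissibility.

Since $e^{in\varphi\circ\alpha}=e^{in\varphi}$, every $E_n$ commutes with
$A_+$ and $A_-$. As $E_n^*=E_{-n}$, it also commutes with their adjoints.
Thus, with $Q_n:=E_n^{-1}P_+E_n$,
\[
E_n^{-1}NE_n=A_+Q_n+A_-(I-Q_n),\qquad
E_n^{-1}N^*E_n=Q_nA_+^*+(I-Q_n)A_-^*.
\]
By Lemma~\ref{le:oscillating}, $Q_n\to I$ as $n\to+\infty$ and $Q_n\to0$ as
$n\to-\infty$, strongly on both spaces. This gives \eqref{eq:limits}.
\end{proof}

\section{Necessary conditions for Fredholmness}\label{sec:nec}
The two theorems of this section together make up Theorem~\ref{th:main}.

\subsection{Necessity of condition (i)}
\begin{theorem}\label{th:i}
If $N$ is Fredholm on $L^p(\mR_+)$, then $A_+$ and $A_-$ are invertible.
\end{theorem}
\begin{proof}
The adjoint $N^*$ is Fredholm too. By Lemmas~\ref{le:abstract}
and~\ref{le:modulations}, both $A_\pm$ and $A_\pm^*$ are bounded below.
Hence $A_\pm$ is injective and its range is closed and dense.
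\end{proof}

\begin{remark}
Slow oscillation played no role in this proof, and the only property of
$A_\pm$ that we used is that they commute with every $E_n$. So
Theorem~\ref{th:i} holds for any shift $\alpha$ with bounded $\log\alpha'$
and any $A_\pm$ in the closed algebra generated by $W_\alpha$,
$W_\alpha^{-1}$, and the operators $gI$ with $g\in L^\infty(\mR_+)$.
\end{remark}

\subsection{Necessity of condition (ii)}
\begin{theorem}\label{th:ii}
If $N$ is Fredholm on $L^p(\mR_+)$, then $n_\xi(x)\ne0$ for all
$\xi\in\Delta$ and $x\in\mR$.
\end{theorem}
\begin{proof}
Fix $\xi$ and $x$. By Lemmas~\ref{le:abstract} and~\ref{le:dilations},
$N_\xi$ is bounded below, say with constant $\delta>0$. Apply
Lemma~\ref{le:powers} with $\kappa=e^{\omega(\xi)}$, so that
$\kappa^z=e^{i\omega(\xi)(x+i/p)}$, and put $\sigma_\pm:=(1\pm\sigma)/2$.
The functions $P_\pm u_L-\sigma_\pm u_L$ stay bounded in $L^p(\mR_+)$ as
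$L\to\infty$, and so do
\[
T_\kappa P_\pm u_L-\kappa^z\sigma_\pm u_L
=T_\kappa(P_\pm u_L-\sigma_\pm u_L)+\sigma_\pm(T_\kappa u_L-\kappa^zu_L).
\]
Since
$n_\xi(x)=[a(\xi)-b(\xi)\kappa^z]\sigma_++[c(\xi)-d(\xi)\kappa^z]\sigma_-$,
it follows that $\|N_\xi u_L-n_\xi(x)u_L\|_p=O(1)$. Therefore
\[
\delta\|u_L\|_p\le\|N_\xi u_L\|_p\le|n_\xi(x)|\,\|u_L\|_p+O(1).
\]
Dividing by $\|u_L\|_p=(\log L)^{1/p}$ and letting $L\to\infty$, we obtain
$|n_\xi(x)|\ge\delta>0$.
\end{proof}

\end{document}
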